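\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}, leftmargin=*, widest=iii}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\zf}{z_{\mathrm{f}}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\re}{\operatorname{Re}}
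\newcommand{\ev}{\mathrm{ev}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A characterization of maximally mixed states]{A characterization of the maximally unitarily mixed states of a C*-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximally unitarily mixed states of an arbitrary C*-algebra, and more generally all of its maximally mixed bounded functionals. A state of a unital C*-algebra is maximally mixed exactly when it is the sum of a trace and a positive functional that is inner regular with respect to traceless quotients. It follows that these states always form a convex set and that their Dixmier sets are additive, which answers two questions of Archbold, Robert and Tikuisis. In the separable case they are the barycenters of tracial states and of states factoring through simple traceless quotients. We also determine when they form a weak* closed set. The simpler criterion that the same authors asked about is valid for separable C*-algebras, fails in density $2^{\aleph_0}$, and is independent of ZFC in density $\aleph_1$.
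\end{abstract}

\subjclass[2020]{46L30, 46L05}
\keywords{States of C*-algebras, unitary mixing, Dixmier sets, primitive spectrum}

\maketitle

\section{Introduction}

Averaging a state over its unitary conjugates makes it more disordered. The pre-order on states that records this goes back to Uhlmann (see \cite{AU}), and its maximal elements are called maximally mixed. Alberti \cite{Alb} determined these states for von Neumann algebras. Archbold, Robert and Tikuisis \cite{ART} asked for a concrete description of them for an arbitrary C*-algebra. The purpose of this paper is to give one.

Let $A$ be a unital C*-algebra. For $\phi\in A^*$, the Dixmier set $D_A(\phi)$ is the weak* closed convex hull of the unitary conjugates of $\phi$. The functional $\phi$ is \emph{maximally mixed} if $\phi\in D_A(\psi)$ for every $\psi\in D_A(\phi)$. Write $S_\infty(A)$ for the set of maximally mixed states, $T(A)$ for the tracial states, and $S_{(B)}(A)$ for the states \emph{of type (B)}, namely those that factor through a simple quotient with no tracial state. The best general result known to us is \cite[Theorem 3.10]{ART}:
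\begin{equation}\label{sandwich}
\overline{\co(T(A)\cup S_{(B)}(A))}^{\|\cdot\|}\subseteq S_\infty(A)\subseteq
\overline{\co(T(A)\cup S_{(B)}(A))}^{\mathrm{weak}^*}.
\end{equation}
Either inclusion can be strict. Exact descriptions are obtained in \cite{ART} when $A$ has the Dixmier property or Hausdorff primitive spectrum. For general $A$ it is left open there whether $S_\infty(A)$ is convex, and whether $D_A(\phi+\psi)=D_A(\phi)+D_A(\psi)$ for maximally mixed positive $\phi$ and $\psi$ (Questions 3.13 and 3.14). Later, Magajna \cite{Mag} studied the coarser pre-order given by unital completely positive elementary operators. He described it by means of the norms $\|\phi|_J\|$ of the restrictions to ideals, and identified the weak* closure of its set of maximal elements.

Our description also uses these norms. Call $\omega\in A^*_+$ \emph{of type (C)} if for every closed ideal $J$ of $A$,
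\begin{equation}\label{typeC}
\|\omega|_J\|=\sup\big\{\|\omega\|-\|\omega|_I\| : I+J=A \text{ and } T(A/I)=\varnothing\big\},
\end{equation}
where $I$ ranges over closed ideals. Think of $\|\omega|_J\|$ as the mass of the open subset of $\Prim(A)$ that corresponds to $J$. Then \eqref{typeC} asks that every open set be exhausted, in mass, by closed subsets that correspond to traceless quotients. We prove that a positive functional is maximally mixed if and only if it is the sum of a tracial one and one of type (C), and we compute its Dixmier set (Theorem \ref{main}). Both questions above then have affirmative answers for every $A$ (Corollary \ref{convex}). The maximal elements for Magajna's pre-order are determined as a by-product (Corollary \ref{magajna}). We go on to remove the positivity assumption, and so classify all minimal Dixmier sets in $A^*$ (Theorem \ref{general} and Corollary \ref{classification}). For separable $A$ the gap in \eqref{sandwich} is closed in a particularly simple way: $S_\infty(A)$ is the set of barycenters of probability measures concentrated on $T(A)\cup S_{(B)}(A)$ (Theorem \ref{separable}).

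The remaining problem in \cite{ART} (Question 3.18 and the equivalent Question 3.20) concerns the set $X(A)$ of maximal ideals whose quotient is either $\C$ or traceless. It asks whether $S_\infty(A)$ must be weak* closed when $X(A)$ is closed in $\Prim(A)$. We give a necessary and sufficient condition for $S_\infty(A)$ to be weak* closed (Theorem \ref{closed}). The answer to the question turns out to be yes for separable C*-algebras (Theorem \ref{MA}) and no in general (Example \ref{counterexample}).

Several ingredients come from earlier work. Passing to the bidual and splitting it into finite and properly infinite parts is a familiar method in the study of Dixmier sets; see \cite{NRS, CRS}. Comparing states by writing a central cover in terms of open central projections is the idea of \cite[Lemma 3.3 and Theorem 3.4]{Mag}. Lemma \ref{ampleD} is a version of that argument for unitaries, and it extends the case of simple traceless algebras, which rests on \cite{HZ}. Results of \cite{ART} and \cite{Mag} are cited with the numbering of the arXiv versions.

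Section \ref{Prelims} collects notation and tools. Section \ref{Positive} treats positive functionals and Section \ref{General} arbitrary ones. Section \ref{Separable} specializes to separable C*-algebras, and Section \ref{Closed} deals with weak* closedness.

\section{Preliminaries on Dixmier sets and the bidual}\label{Prelims}

Throughout, $A$ is a unital C*-algebra; the non-unital case is reduced to this one in Remark \ref{nonunital}. Ideals are closed and two-sided, and $\langle b\rangle$ is the ideal generated by $b$. We write $S(A)$ for the state space and $S(A)_J$ for the states that vanish on an ideal $J$. A C*-algebra is \emph{traceless} if it has no tracial state; this includes the zero algebra. For standard facts on C*-algebras and von Neumann algebras we refer to \cite{Ped, KR}.

\subsection{Central projections in the bidual}
Elements of $A^*$ are regarded as normal functionals on $A^{**}$, but ``weak*'' always refers to $\sigma(A^*,A)$. Let $\cZ$ be the center of $A^{**}$. For $z\in\cZ$ and $\phi\in A^*$, put $(z\phi)(x)=\phi(zx)$. The \emph{central support} of $\omega\in A_+^*$ is the least projection $s\in\cZ$ with $s\omega=\omega$.

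For an ideal $J$, let $z_J\in \cZ$ be the projection with $J^{**}=z_JA^{**}$. It is the supremum of any increasing approximate unit of $J$, so $\phi(z_J)=\|\phi|_J\|$ for $\phi\in A^*_+$. We have $z_{I\cap J}=z_Iz_J$ and $z_{I+J}=z_I\vee z_J$. In particular, $I+J=A$ if and only if $1-z_I\leq z_J$. Let $\cN\subseteq\cZ$ be the von Neumann algebra generated by the $z_J$, the \emph{ideal center} (cf.\ \cite{Eff}). The span of the $z_J$ is a unital $*$-subalgebra, so two functionals that agree on every $z_J$ agree on $\cN$.

Let $\zf\in\cZ$ be the largest central projection such that $\zf A^{**}$ is finite. Every tracial $\tau\in A^*$ satisfies $\zf\tau=\tau$. Since $(A/I)^{**}=(1-z_I)A^{**}$, the quotient $A/I$ is traceless if and only if $1-z_I\leq 1-\zf$.

For $b\in A_+$, let $r(b)\in A^{**}$ be its support projection; note that $r(b)\leq z_{\langle b\rangle}$. For $a\in A_+$ we define
\begin{equation}\label{cover}
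c(a)=\int_0^\infty z_{\langle (a-t)_+\rangle}\,dt\in\cN .
\end{equation}
The integrand is a decreasing family of projections that vanishes for $t\geq\|a\|$, so the Riemann sums converge in norm. As $a=\int_0^\infty r((a-t)_+)\,dt$, we have $a\leq c(a)$.

\subsection{Dixmier sets}
For $\phi\in A^*$ and $a\in A$, let
\[
h_\phi(a)=\max_{\psi\in D_A(\phi)}\re\psi(a)=\sup_{u\in U(A)}\re\phi(u^*au).
\]
By the Hahn--Banach theorem, $\psi\in D_A(\phi)$ if and only if $\re\psi(a)\leq h_\phi(a)$ for all $a\in A$. When $\phi$ and $\psi$ are positive and have the same norm, it is enough to test $a\in A_+$. If $\tau$ is tracial then $D_A(\tau+\phi)=\tau+D_A(\phi)$, so adding $\tau$ does not affect maximal mixedness.

\begin{lemma}\label{monotone}
Let $\phi\in A^*$ and $\psi\in D_A(\phi)$. Then $\|\psi\|\leq\|\phi\|$. If $\phi\geq0$, then $\psi\geq 0$, $\psi(1)=\phi(1)$, and $\psi(z_J)\leq\phi(z_J)$ for every ideal $J$. If $\phi$ is maximally mixed, then $\|\psi\|=\|\phi\|$ and, when $\phi\geq 0$, $\psi(z_J)=\phi(z_J)$ for every $J$.
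\end{lemma}
\begin{proof}
The function $\psi\mapsto\|\psi|_J\|$ is convex, weak* lower semicontinuous and unitarily invariant. This gives the inequalities. If $\phi$ is maximally mixed, the roles of $\phi$ and $\psi$ can be exchanged.
\end{proof}

\begin{lemma}\label{bidual}
Let $\phi\in A^*$.
\begin{enumerate}
\item If $v\in A^{**}$ is an isometry, then $a\mapsto\phi(v^*av)$ belongs to $D_A(\phi)$.
\item If $e_1,\dots,e_n\in\cZ$ are projections with sum $1$, then $D_A(\phi)=\sum_k D_A(e_k\phi)$.
\item There is $\psi\in D_A(\phi)$ with $\|\psi\|\leq\|\phi|_{\cZ}\|$.
\item If $\phi=\zf\phi$, then $D_A(\phi)$ contains a tracial functional.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Work in the universal representation, where $\phi$ is a linear combination of vector states. If $u_i\to v$ strongly, then $\phi(u_i^*au_i)\to\phi(v^*av)$. So it suffices to show that $v$ is in the strong closure of $U(A)$. Every unitary of $A^{**}$ is an exponential, and hence lies in this closure by Kaplansky's density theorem. It remains to recall why $v$ is a strong limit of unitaries of $A^{**}$ (cf.\ \cite{DM}). The projections $q_k=v^k(1-vv^*)v^{*k}$, $k\geq0$, are mutually orthogonal. The elements
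\[
u_n=v\Big(1-\sum_{k\geq n}q_k\Big)+v^{*n}q_n+\sum_{k>n}q_k
\]
are unitaries, and $u_n-v=(u_n-v)\sum_{k\geq n}q_k\to0$ strongly.

(ii) By (i), $h_\phi(a)$ may be computed with $u\in U(A^{**})$. The components $e_ku$ can be chosen independently, so $h_\phi=\sum_k h_{e_k\phi}$.

(iii) Otherwise we can separate $D_A(\phi)$ from the closed ball of radius $\|\phi|_\cZ\|$. By (i), this gives $a\in A$ and $t>\|\phi|_\cZ\|\,\|a\|$ such that $\re\phi(u^*au)\geq t$ for all $u\in U(A^{**})$. By Dixmier's approximation theorem, the norm closed convex hull of the elements $u^*au$ contains some $z\in\cZ$. Then $t\leq\re\phi(z)\leq\|\phi|_\cZ\|\,\|a\|$, which is a contradiction.

(iv) Let $\mathrm{Tr}$ be the center-valued trace of $\zf A^{**}$ and put $\tau(a)=\phi(\mathrm{Tr}(\zf a))$. The element $\mathrm{Tr}(\zf a)$ lies in the norm closed convex hull of the unitary conjugates of $\zf a$. Hence $\re\tau(a)\leq h_\phi(a)$ by (i).
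\end{proof}

\subsection{Comparison of projections}
For projections $p,q$ in a von Neumann algebra $R$, we write $q\precsim np$ if $q$ is subequivalent in $M_n(R)$ to the direct sum of $n$ copies of $p$. The central projections $e$ with $ep\sim e$ are closed under passing to central subprojections and under orthogonal sums. They are therefore closed under arbitrary suprema.

\begin{lemma}\label{comparison}
Let $R$ be a properly infinite von Neumann algebra and $p\in R$ a projection.
\begin{enumerate}
\item If $1\precsim np$ for some $n$, then $p\sim1$.
\item Let $e$ be the largest central projection with $ep\sim e$. If $q\in R$ is a projection and $q\precsim np$ for some $n$, then $(1-e)(1-q)\sim1-e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $z$ is a central projection and $zp$ is finite, then $z\precsim n(zp)$ is finite, so $z=0$. Thus $p$ is properly infinite, and $1\precsim np\sim p\leq 1$.

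(ii) By the comparison theorem, $1-e=f+f'$ for central projections $f,f'$ with $f(1-q)\precsim fq$ and $f'q\precsim f'(1-q)$. Then $f\precsim 2n(fp)$, so $fp\sim f$ by (i). Hence $f=0$. It follows that $1-e\precsim2\big((1-e)(1-q)\big)$, and (i) applies again.
\end{proof}

\begin{lemma}\label{support}
Let $b\in A_+$, $d\in\langle b\rangle_+$ and $\epsilon>0$. Then $r((d-\epsilon)_+)\precsim n\,r(b)$ for some $n$.
\end{lemma}
\begin{proof}
Choose $x=\sum_{i=1}^n x_iby_i$ with $\|d-x\|<\epsilon$. The range projection $l$ of $x$ is dominated by the join of the range projections of the $x_ib$, so $l\precsim n\,r(b)$. Put $q=r((d-\epsilon)_+)$. A unit vector $\xi$ in the range of $q\wedge(1-l)$ would satisfy $\langle d\xi,\xi\rangle\geq\epsilon$ and $\langle x\xi,\xi\rangle=0$. So $q\wedge(1-l)=0$, whence $q\precsim l$.
\end{proof}

\section{Maximally mixed positive functionals}\label{Positive}

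We begin by expressing \eqref{typeC} in the bidual. For an ideal $J$, let $\cI(J)$ be the set of ideals $I$ such that $I+J=A$ and $A/I$ is traceless. Equivalently,
\[
I\in\cI(J)\iff 1-z_I\leq z_J(1-\zf).
\]
This set contains $A$ and is closed under finite intersections. Define projections in $\cN$ by
\[
w_J=\sup_{I\in\cI(J)}(1-z_I),\qquad z_\infty=\inf_J\,(1-z_J+w_J).
\]
The supremum is directed, so \eqref{typeC} says that $\omega(z_J)=\omega(w_J)$. Since $w_J\leq z_J$, we conclude that
\begin{equation}\label{zinfty}
\omega\in A_+^*\text{ is of type (C)}\iff \omega=z_\infty\omega .
\end{equation}
In particular, being of type (C) depends only on $\omega|_\cN$. Taking $J=A$ shows that $z_\infty\leq1-\zf$.

\begin{lemma}\label{BC}
Every state of type (B) is of type (C). Every pure state of type (C) is of type (B).
\end{lemma}
\begin{proof}
Let $\rho$ vanish on a maximal ideal $M$ with $A/M$ traceless. If $J\subseteq M$ then $\rho(z_J)=0$. Otherwise $M\in\cI(J)$, and $\rho(w_J)=1$. So $\rho$ is of type (C).

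Now let $\rho$ be pure and of type (C), and let $P$ be the kernel of its GNS representation. Then $\rho(z_J)$ is $0$ if $J\subseteq P$ and is $1$ otherwise. So if $J\not\subseteq P$, some $I\in\cI(J)$ is contained in $P$. Thus $P+J=A$ and $A/P$ is traceless. As $J$ was arbitrary, $P$ is maximal.
\end{proof}

The finite summand of the bidual is easy to handle, and positivity is not needed for it.

\begin{proposition}\label{finitepart}
If $\phi\in A^*$ is maximally mixed, then $\zf\phi$ is tracial and $(1-\zf)\phi$ is maximally mixed.
\end{proposition}
\begin{proof}
Put $\sigma=(1-\zf)\phi$ and choose a tracial $\tau\in D_A(\zf\phi)$. By Lemma \ref{bidual} (ii), $\tau+\sigma\in D_A(\phi)$. Hence $\phi\in D_A(\tau+\sigma)=\tau+D_A(\sigma)$, and
\[
\|\sigma\|\geq\|\phi-\tau\|=\|\zf\phi-\tau\|+\|\sigma\|.
\]
So $\zf\phi=\tau$, and $\sigma=\phi-\tau$ is maximally mixed.
\end{proof}

For the properly infinite summand we use an auxiliary notion. A functional $\omega\in A_+^*$ with central support $s$ will be called \emph{ample} if
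\[
s\,r(b)\sim s\,z_{\langle b\rangle}\qquad(b\in A_+).
\]
If $\omega$ is ample, then so is $e\omega$ for every projection $e\in\cZ$. The Dixmier set of an ample functional is as large as Lemma \ref{monotone} allows.

\begin{lemma}\label{ampleD}
Let $\omega\in A^*_+$ be ample. Then $h_\omega(a)=\omega(c(a))$ for all $a\in A_+$, and
\[
D_A(\omega)=\{\psi\in A_+^*:\psi(1)=\omega(1)\text{ and }\psi(z_J)\leq\omega(z_J)\text{ for every ideal }J\}.
\]
\end{lemma}
\begin{proof}
Let $a\in A_+$. Since $u^*au\leq c(a)$ for every unitary $u$, we have $h_\omega(a)\leq\omega(c(a))$. Fix $\epsilon>0$. Put $r_0=z_0=1$ and, for $k\geq1$,
\[
r_k=r((a-k\epsilon)_+),\qquad z_k=z_{\langle(a-k\epsilon)_+\rangle}.
\]
The central projections $e_k=s(z_k-z_{k+1})$ have sum $s$, and only finitely many are non-zero. By ampleness there are $v_k\in e_kA^{**}$ with $v_k^*v_k=e_k$ and $v_kv_k^*=e_kr_k$. Then $v=1-s+\sum_kv_k$ is an isometry, and
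\[
s\,v^*av\geq\sum_{k\geq 0} k\epsilon e_k=\epsilon s\sum_{k\geq1}z_k\geq s(c(a)-\epsilon).
\]
By Lemma \ref{bidual} (i), $h_\omega(a)\geq\omega(c(a))-\epsilon\omega(1)$. This proves the first assertion.

In the second assertion, one inclusion is Lemma \ref{monotone}. If $\psi$ belongs to the right-hand side, then \eqref{cover} gives $\psi(a)\leq\psi(c(a))\leq\omega(c(a))=h_\omega(a)$ for all $a\in A_+$. So $\psi\in D_A(\omega)$.
\end{proof}

\begin{lemma}\label{ample}
A functional $\omega\in A_+^*$ is ample in each of the following cases:
\begin{enumerate}
\item $\omega$ is of type (C);
\item $\omega$ is maximally mixed and $\omega(\zf)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ be the central support of $\omega$, let $b\in A_+$, and put $J=\langle b\rangle$.

(i) Let $I\in\cI(J)$ and $f=1-z_I$. There is $d\in J_+$ with $1-d\in I$, and then $f\leq r((d-\frac12)_+)$. By Lemma \ref{support}, $f\precsim n(fr(b))$ for some $n$. As $f\leq1-\zf$, Lemma \ref{comparison} (i) gives $fr(b)\sim f$. Taking the supremum over $I$, we get $w_Jr(b)\sim w_J$. Finally, $sz_J=sw_J$ because $s\leq z_\infty$. So $s\,r(b)=sw_Jr(b)\sim sz_J$.

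(ii) We may assume $\omega\neq0$, so that $sA^{**}$ is properly infinite. Let $e\leq s$ be the largest central projection with $er(b)\sim e$. Then $e\leq sz_J$, and we have to prove equality.

Let $(d_i)$ be an increasing approximate unit of $J$ consisting of positive contractions. Fix $i$ and $\epsilon>0$, and put $q=r((d_i-\epsilon)_+)$. By Lemmas \ref{support} and \ref{comparison} (ii), there is $v_0\in A^{**}$ with $v_0^*v_0=s-e$ and $v_0v_0^*=(s-e)(1-q)$. Then $v=1-s+e+v_0$ is an isometry and $s\,v^*d_iv\leq e+\epsilon$. By Lemma \ref{bidual} (i), the weak* compact set
\[
\{\psi\in D_A(\omega):\psi(d_i)\leq\omega(e)+\epsilon\omega(1)\}
\]
is non-empty. These sets shrink as $i$ increases and $\epsilon$ decreases, so they have a common point $\psi$. It satisfies $\psi(z_J)\leq\omega(e)$. But $\psi(z_J)=\omega(z_J)$ by Lemma \ref{monotone}. Hence $\omega(sz_J-e)=0$, and $e=sz_J$ by the definition of $s$.
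\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $A$ be a unital C*-algebra. A functional $\phi\in A_+^*$ is maximally mixed if and only if $\phi=\tau+\omega$, where $\tau\in A_+^*$ is tracial and $\omega\in A_+^*$ is of type (C). In this case $\tau=\zf\phi$, $\omega=z_\infty\phi$, and
\begin{equation}\label{mainD}
D_A(\phi)=\tau+\{\psi\in A_+^*:\|\psi|_J\|=\|\omega|_J\|\text{ for every ideal }J\}.
\end{equation}
\end{theorem}
\begin{proof}
Let $\omega$ be of type (C) and let $\psi\in D_A(\omega)$. By Lemma \ref{monotone}, for every ideal $J$,
\begin{equation}\label{rigid}
\psi(z_J)\leq\omega(z_J)=\sup_{I\in\cI(J)}\omega(1-z_I)\leq\sup_{I\in\cI(J)}\psi(1-z_I)\leq\psi(z_J).
\end{equation}
So $\psi|_\cN=\omega|_\cN$, and $\psi$ is also of type (C). Both functionals are ample by Lemma \ref{ample} (i). Lemma \ref{ampleD} now shows that
\[
D_A(\psi)=D_A(\omega)=\{\psi'\in A_+^*:\psi'|_\cN=\omega|_\cN\}.
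\]
Thus $\tau+\omega$ is maximally mixed for every tracial $\tau$, and \eqref{mainD} holds. The formulas for $\tau$ and $\omega$ follow from $\zf z_\infty=0$.

Conversely, let $\phi\in A_+^*$ be maximally mixed. By Proposition \ref{finitepart}, it suffices to show that the maximally mixed functional $\omega=(1-\zf)\phi$ is of type (C). It is ample by Lemma \ref{ample} (ii). Fix an ideal $J$, put $e=z_J-w_J$, and suppose that $m=\omega(e)>0$. Consider the weak* compact convex set
\[
K=\co(T(A)\cup S(A)_J).
\]
It is non-empty, for otherwise $0\in\cI(J)$, which gives $w_J=1$ and $e=0$.

We claim that $D_A(e\omega)$ meets $mK$. If not, the Hahn--Banach theorem gives a self-adjoint $a\in A$ and a real number $t$ with
\[
h_{e\omega}(a)<mt\qquad\text{and}\qquad \rho(a)>t\quad(\rho\in K).
\]
After adding a scalar to both $a$ and $t$ we may assume that $a\geq0$, and then $t>0$. Let $I=\langle(a-t)_+\rangle$. Every state $\rho$ that vanishes on $I$ has $\rho(a)\leq t$, so no element of $K$ vanishes on $I$. This means precisely that $I\in\cI(J)$. Hence $e\leq1-w_J\leq z_I$, and \eqref{cover} gives $c(a)\geq tz_I\geq te$. Since $e\omega$ is ample, Lemma \ref{ampleD} yields $h_{e\omega}(a)=\omega(e\,c(a))\geq mt$. This contradiction proves the claim.

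By the claim and Lemma \ref{bidual} (ii), $D_A(\omega)$ contains a functional
\[
\psi=\tau'+\rho'+(1-e)\omega,
\]
where $\tau'$ and $\rho'$ are positive, $\tau'$ is tracial, and $\rho'$ vanishes on $J$. As $\omega$ is maximally mixed, $\omega\in D_A(\psi)=\tau'+D_A(\psi-\tau')$, and so $\omega\geq\tau'$. Therefore $\tau'(1)=\tau'(\zf)\leq\omega(\zf)=0$. But then $\psi(z_J)=\omega(z_J)-m$, contrary to Lemma \ref{monotone}. Hence $\omega(z_J)=\omega(w_J)$ for every $J$.
\end{proof}

The following corollary answers Questions 3.13 and 3.14 of \cite{ART}.

\begin{corollary}\label{convex}
Let $A$ be a unital C*-algebra.
\begin{enumerate}
\item $S_\infty(A)=\{\phi\in S(A):(1-z_\infty)\phi\text{ is tracial}\}$. In particular, $S_\infty(A)$ is convex and is closed in the norm and weak topologies.
\item If $\phi_1,\phi_2\in A_+^*$ are maximally mixed, then so is $\phi_1+\phi_2$, and
\[
D_A(\phi_1+\phi_2)=D_A(\phi_1)+D_A(\phi_2).
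\]
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The formula restates Theorem \ref{main}, by \eqref{zinfty}. It exhibits $S_\infty(A)$ as the intersection of $S(A)$ with a norm closed subspace.

(ii) The sum is maximally mixed by (i). For every maximally mixed $\phi\in A_+^*$, Theorem \ref{main} and Lemmas \ref{ampleD} and \ref{ample} give
\[
h_\phi(a)=\phi\big(\zf a+z_\infty c(a)\big)\qquad(a\in A_+).
\]
The right-hand side is additive in $\phi$. So the two compact convex sets in question have the same support function.
\end{proof}

Let $E(A)$ be the set of maps $x\mapsto\sum_{i=1}^na_i^*xa_i$ with $a_i\in A$ and $\sum_i a_i^*a_i=1$. Magajna proved that a state $\rho$ is in the weak* closure of $\omega\circ E(A)$, for $\omega\in S(A)$, if and only if $\rho(z_J)\leq\omega(z_J)$ for all ideals $J$ (\cite[Theorem 3.4]{Mag}). The maximal elements of this pre-order are obtained by dropping the tracial condition from \eqref{typeC}.

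\begin{corollary}\label{magajna}
A state $\omega$ is maximally mixed with respect to $E(A)$ if and only if $\omega(z_J)=\sup\{\omega(1-z_I):I+J=A\}$ for every ideal $J$.
\end{corollary}
\begin{proof}
Sufficiency follows as in \eqref{rigid}. For necessity, consider the traceless C*-algebra $A\otimes\cO_2$. Its ideals are the $J\otimes\cO_2$, and $\psi(z_{J\otimes\cO_2})=(\psi|_A)(z_J)$ for each of its states $\psi$. Extend $\omega$ to a state $\tilde\omega$ of $A\otimes \cO_2$. By Zorn's lemma, the Dixmier set of $\tilde\omega$ contains a maximally mixed state $\psi$. Then $(\psi|_A)(z_J)\leq\omega(z_J)$ for all $J$, and equality holds by the maximality of $\omega$. By Theorem \ref{main}, $\psi$ is of type (C), which gives the required formula.
\end{proof}

\section{Functionals that need not be positive}\label{General}

If $\phi\in A^*$ is maximally mixed, then so are the positive and negative parts of its real and imaginary parts (\cite[Theorem 3.1]{ART}). The converse is false (\cite[Example 4.10]{ART}). We show that the missing condition is that no norm be lost on restricting the properly infinite part of $\phi$ to $\cN$.

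Let $\omega\in A_+^*$ and let $p\in\cN$ be the support of $\omega|_\cN$. The Radon--Nikodym theorem provides a positive linear contraction $E_\omega\colon\cZ\to p\cN$ determined by
\[
\omega(E_\omega(g)y)=\omega(gy)\qquad(g\in\cZ,\ y\in\cN).
\]
If $g\in\cN$, then $E_\omega(g)=pg$.

\begin{lemma}\label{expectation}
Let $\omega\in A_+^*$ be of type (C), and let $\omega'\in A_+^*$ agree with $\omega$ on $\cN$. Then $E_\omega(g)\omega'\in D_A(g\omega)$ for every $g\in\cZ$.
\end{lemma}
\begin{proof}
Both sides of the inequality $\re\omega'(E_\omega(g)a)\leq h_{g\omega}(a)$ are norm continuous in $g$. So we may assume that $g=\sum_{k=1}^n\lambda_ke_k$, where the $e_k\in\cZ$ are projections with sum $1$. The functional $e_k\omega$ is of type (C), and $E_\omega(e_k)\omega'$ is a positive functional that agrees with it on $\cN$. By \eqref{mainD}, $E_\omega(e_k)\omega'\in D_A(e_k\omega)$. It remains to note that $D_A(g\omega)=\sum_k\lambda_kD_A(e_k\omega)$, by Lemma \ref{bidual} (ii).
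\end{proof}

\begin{theorem}\label{general}
Let $A$ be a unital C*-algebra and $\phi\in A^*$. The following are equivalent:
\begin{enumerate}
\item $\phi$ is maximally mixed.
\item $\phi=\tau+\sigma$, where $\tau$ is tracial, $\sigma=z_\infty\sigma$, and $\|\sigma\|=\|\sigma|_\cN\|$.
\item $\phi=\tau+g\omega$, where $\tau$ is tracial, $\omega\in A_+^*$ is of type (C), and $g\in\cN$ is unitary.
\end{enumerate}
In this case
\begin{equation}\label{generalD}
D_A(\phi)=\tau+\{\psi\in A^*:\psi|_\cN=\sigma|_\cN\text{ and }\|\psi\|=\|\sigma|_\cN\|\}.
\end{equation}
\end{theorem}
\begin{proof}
We start with an observation. Let $\mathcal R$ be $\cZ$ or $\cN$, and suppose that $\|\sigma\|=\|\sigma|_{\mathcal R}\|$. By polar decomposition in the commutative algebra $\mathcal R$, there is a unitary $g\in\mathcal R$ with $\sigma(g^*)=\|\sigma\|$. Then $\omega=g^*\sigma$ attains its norm at $1$. So $\sigma=g\omega$ with $\omega\geq0$.

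(i)$\Rightarrow$(ii). By Proposition \ref{finitepart}, $\tau=\zf\phi$ is tracial and $\sigma=(1-\zf)\phi$ is maximally mixed. The four positive functionals in the Jordan decomposition of $\sigma$ vanish on $\zf$, and they are maximally mixed by \cite[Theorem 3.1]{ART}. By Theorem \ref{main} they are of type (C), so $\sigma=z_\infty\sigma$.

All elements of $D_A(\sigma)$ have the same norm. Hence $\|\sigma\|=\|\sigma|_\cZ\|$, by Lemma \ref{bidual} (iii). By the observation, $\sigma=g\omega$ with $g\in\cZ$ unitary and $\omega=z_\infty\omega\geq 0$. Lemma \ref{expectation} gives $E_\omega(g)\omega\in D_A(\sigma)$, and therefore
\[
\|\sigma\|=\|E_\omega(g)\omega\|\leq\omega(|E_\omega(g)|)=\|\sigma|_\cN\|.
\]

(ii)$\Rightarrow$(iii). Apply the observation with $\mathcal R=\cN$.

(iii)$\Rightarrow$(i). Put $\sigma=g\omega$ and $F=\{\omega'\in A_+^*:\omega'|_\cN=\omega|_\cN\}$. We claim that $D_A(\sigma)=gF$. If $\omega'\in F$, then $g\omega'=E_\omega(g)\omega'\in D_A(\sigma)$ by Lemma \ref{expectation}.

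Conversely, let $\psi\in D_A(\sigma)$. Since $\sigma=z_\infty\sigma$, we can write $\sigma=\sum_{k=0}^3i^k\sigma_k$ with each $\sigma_k$ of type (C). We have $D_A(\sigma)\subseteq\sum_ki^kD_A(\sigma_k)$, so $\psi|_\cN=\sigma|_\cN$ by \eqref{mainD}. Thus $g^*\psi$ agrees with $\omega$ on $\cN$, and
\[
\|g^*\psi\|\leq\|\sigma\|=\omega(1)=(g^*\psi)(1).
\]
So $g^*\psi\in F$, and the claim is proved.

The claim applies equally to each $\omega'\in F$ in place of $\omega$, with the same set $F$. Hence every element of $gF$ has Dixmier set $gF$, and $\phi$ is maximally mixed. The last display also shows that $gF$ is the set in braces in \eqref{generalD}.
\end{proof}

For C*-algebras with the Dixmier property, the minimal Dixmier sets are parametrized in \cite[Proposition 4.1]{ART} by the functionals on the center. The next result does this for every unital C*-algebra.

\begin{corollary}\label{classification}
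The map $D_A(\phi)\mapsto(\zf\phi,(z_\infty\phi)|_\cN)$, for $\phi$ maximally mixed, is a bijection from the minimal Dixmier sets in $A^*$ onto the pairs $(\tau,\mu)$, where $\tau\in A^*$ is tracial and $\mu$ is a normal functional on $\cN$ with $\mu=z_\infty\mu$.
\end{corollary}
\begin{proof}
Theorem \ref{general} and its proof show that the map is well defined and injective. Given $(\tau,\mu)$, write $\mu=g|\mu|$ with $g\in\cN$ unitary, and extend $|\mu|$ to a positive normal functional $\omega$ on $A^{**}$. Then $\tau+g\omega$ is maximally mixed and gives the pair $(\tau,\mu)$.
\end{proof}

\begin{remark}\label{nonunital}
Suppose that $A$ is not unital, so that $D_A(\phi)$ is formed with the unitaries of the unitization $A^\sim$. Each $\phi\in A^*$ has a unique extension $\tilde\phi\in(A^\sim)^*$ of the same norm. Then $\phi$ is maximally mixed if and only if $\tilde\phi$ is; for positive $\phi$ this is \cite[Corollary 3.7]{ART}. Indeed, restriction maps $D_{A^\sim}(\theta)$ onto $D_A(\theta|_A)$ for every $\theta\in(A^\sim)^*$, by compactness. This gives the ``if'' part. If $\phi$ is maximally mixed and $\theta\in D_{A^\sim}(\tilde\phi)$, then some $\theta'\in D_{A^\sim}(\theta)$ extends $\phi$. Since $\|\theta'\|\leq\|\phi\|$, we get $\theta'=\tilde\phi$. Thus Theorems \ref{main} and \ref{general} determine the maximally mixed functionals of every C*-algebra.
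\end{remark}

\section{Separable C*-algebras}\label{Separable}

When $A$ is separable, countably many ideals are enough to test \eqref{typeC}. We state the relevant lemma for an arbitrary cardinal, since it is used again in Section \ref{Closed}.

\begin{lemma}\label{family}
Let $\kappa$ be an infinite cardinal, and suppose that $A$ has a dense subset of cardinality at most $\kappa$. Then there is a set $\cJ$ of at most $\kappa$ ideals, closed under finite sums and containing $A$, such that for all ideals $I$ and $J$:
\begin{enumerate}
\item $J$ is the closure of the union of the members of $\cJ$ that it contains;
\item if $I+J=A$, then $I$ contains some $I'\in\cJ$ with $I'+J=A$;
\item if $I\in\cI(J)$, then $I$ contains some $I'\in\cJ\cap\cI(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cJ$ consist of the finite sums of the ideals $\langle(d-t)_+\rangle$, where $t>0$ is rational and $d$ runs through a dense subset of $A_+$ of cardinality at most $\kappa$. If $b\in J_+$ and $\|b-d\|<t$, then $(d-t)_+\in J$ and $\|b-(d-t)_+\|<2t$. This proves (i), and $A\in\cJ$ follows because $A$ is unital. Now let $K\subseteq S(A)$ be weak* compact and disjoint from $S(A)_I$. By (i) and compactness, $K$ is disjoint from $S(A)_{I'}$ for some $I'\in\cJ$ with $I'\subseteq I$. Take $K=S(A)_J$ for (ii), and $K=T(A)\cup S(A)_J$ for (iii).
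\end{proof}

Let $m$ be a Radon probability measure on $S(A)$ with barycenter $\phi$. The function $\rho\mapsto\rho(z_J)$ is the supremum of an increasing net of continuous affine functions, so
\begin{equation}\label{barycenter}
\phi(z_J)=\int\rho(z_J)\,dm(\rho)
\end{equation}
for every ideal $J$. We say that $m$ is \emph{concentrated} on a set if that set has a Borel subset of measure one.

\begin{theorem}\label{separable}
Let $A$ be a separable unital C*-algebra and $\phi\in S(A)$. The following are equivalent:
\begin{enumerate}
\item $\phi$ is maximally mixed.
\item $\phi$ is the barycenter of a Radon probability measure on $S(A)$ concentrated on $T(A)\cup S_{(B)}(A)$.
\item $\phi$ is in the norm closed convex hull of the tracial states and the states that factor through a traceless quotient with Hausdorff primitive spectrum.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cJ=\{J_1,J_2,\dots\}$ be as in Lemma \ref{family}, with $J_1=A$. By part (i) of the lemma, $\omega\in A^*_+$ is of type (C) as soon as $\omega(z_{J_n}-w_{J_n})=0$ for all $n$. By part (iii), each $w_J$ is the supremum of an increasing sequence of projections $1-z_I$. So $\rho\mapsto\rho(w_J)$ is Borel, and \eqref{barycenter} holds with $w_J$ in place of $z_J$. Consequently the set $S_{(C)}(A)$ of states of type (C) is Borel, and
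\begin{equation}\label{Cmeasure}
\text{the barycenter of $m$ is of type (C)}\iff m(S_{(C)}(A))=1.
\end{equation}

(i)$\Rightarrow$(ii). By Theorem \ref{main}, we may assume that $\phi$ is of type (C). By Choquet's theorem, $\phi$ is the barycenter of a measure concentrated on the pure states. By \eqref{Cmeasure} and Lemma \ref{BC}, this measure is concentrated on $S_{(B)}(A)$.

(ii)$\Rightarrow$(i). By Lemma \ref{BC}, the measure is concentrated on the disjoint union of $T(A)$ and $S_{(C)}(A)$. Split it accordingly, and apply \eqref{Cmeasure} and Theorem \ref{main}.

(i)$\Rightarrow$(iii). Again we may assume that $\phi$ is of type (C). Given $0<\epsilon<1$, choose $I_n\in\cI(J_n)$ such that
\[
\phi(z_{I_n\cap J_n})=\phi(z_{J_n})-\phi(1-z_{I_n})<2^{-n}\epsilon.
\]
Let $I$ be the ideal generated by all the $I_n\cap J_n$. Then $\phi(z_I)<\epsilon$, so $\phi$ is within $2\epsilon$ of a state that factors through $A/I$. This quotient is traceless because $I\supseteq I_1$. A primitive ideal containing $I$ contains exactly one of $I_n$ and $J_n$. So the open subsets of $\Prim(A/I)$ determined by the $J_n$ are also closed. They form a base, and a $T_0$ space with a base of clopen sets is Hausdorff.

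(iii)$\Rightarrow$(i). Every pure state of a traceless quotient with Hausdorff primitive spectrum is of type (B). By Choquet's theorem, all states of such a quotient satisfy (ii), and hence (i). Now use Corollary \ref{convex} (i).
\end{proof}

Separability cannot be omitted. The next example shows that (i) implies neither (ii) nor (iii) in general, and Example \ref{counterexample} shows that (ii) does not imply (i).

\begin{example}\label{nonseparable}
Let $\cB=\bigotimes_{x\in[0,1]}\cO_2$. For $S\subseteq[0,1]$, let $\cB_S$ be the simple unital subalgebra generated by the factors indexed by $S$. Let $s_1,s_2$ be the generators of $\cO_2$, let $\mathcal T=C^*(s_1)$ be the Toeplitz algebra, and let $p_x$ be the copy of $1-s_1s_1^*$ in the factor indexed by $x$. Put $C_x=\mathcal T\otimes\cB_{[0,1]\setminus\{x\}}\subseteq\cB$, with $\mathcal T$ in the factor indexed by $x$, and
\[
A=\{f\in C([0,1],\cB):f(x)\in C_x\text{ for all }x\}.
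\]
This algebra contains the constants $p_x$, and contains $C[0,1]$ in its center. Multiplying elementary tensors by scalar functions shows that evaluation at $x$ maps $A$ onto $C_x$. Every factor representation of $A$ factors through one of these evaluations. Each $C_x$ is traceless, so $A$ has no extreme tracial state and is traceless as well.

The projection $p_x$ is full in $C_t$ for $t\neq x$. On the other hand, it vanishes in every simple quotient of $C_x$. For otherwise the approximate unit $(1-s_1^ns_1^{*n})_n$ of the ideal generated by $p_x$ would eventually have image $1$, while its consecutive differences are equivalent to $p_x$.

Choose a product state $\rho$ on $\cB$ with $\rho(p_x)=1$ for all $x$, and put $\omega(f)=\int_0^1\rho(f(t))\,dt$. We check that $\omega$ is of type (C). Let $J$ be an ideal and $f\in J$ a positive contraction. The range of $f$ lies in $\cB_S$ for some countable $S$. Let $K$ be a compact subset of $\{t\notin S:f(t)\neq0\}$, and let $I$ be the ideal of functions that vanish on $K$. For $t\in K$, the element $f(t)$ is full in $\cB_S\subseteq C_t$. So no maximal ideal contains both $I$ and $f$, and $I\in\cI(J)$. Thus $\omega(w_J)\geq\omega(1-z_I)$ is at least the Lebesgue measure of $K$. Taking the supremum over $K$ gives $\omega(w_J)\geq\omega(f)$, as required.

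So $\omega$ is maximally mixed. Every Radon measure with barycenter $\omega$ is supported by the closed face $\{\psi:\psi(p_x)=1\text{ for all }x\}$, and this face contains no state of type (B). Thus (ii) fails. Next, suppose that $\Prim(A/I)$ is Hausdorff. Its points are maximal ideals, so those lying over $x$ are exactly those that contain $p_x$. They form an open set, because its complement is compact. Hence $\Prim(A/I)$ lies over a finite subset of $[0,1]$. Every state as in (iii) therefore restricts to an atomic measure on $[0,1]$, and $\omega$ does not.
\end{example}

\section{Weak* closedness}\label{Closed}

Recall that $X(A)$ is the set of maximal ideals $M$ such that $A/M$ is isomorphic to $\C$ or is traceless. If $S_\infty(A)$ is weak* closed, then $X(A)$ is closed in $\Prim(A)$ (\cite[Proposition 3.15]{ART}). We shall see that there is exactly one further obstruction. It is the possible failure, in a suitable quotient $B$ of $A$, of the condition
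\begin{equation}\label{regular}
z_J=\sup\{1-z_I:I+J=B\}\qquad\text{for every ideal $J$ of $B$.}
\end{equation}
This says that each open central projection of $B^{**}$ is a supremum of closed central projections. It holds when $\Prim(B)$ is Hausdorff, since a compact Hausdorff space is regular.

\begin{proposition}\label{allstates}
Let $B$ be a unital C*-algebra with $X(B)=\Prim(B)$. Then $S_\infty(B)=S(B)$ if and only if \eqref{regular} holds.
\end{proposition}
\begin{proof}
Let $C$ be the ideal generated by the commutators of $B$. Suppose that $S_\infty(B)=S(B)$. By Theorem \ref{main}, $\zf+z_\infty=1$ and every normal state of $\zf B^{**}$ is tracial. So $\zf B^{**}$ is commutative, $\zf=1-z_C$, and $z_\infty=z_C$. Hence $z_Jz_C\leq w_J$ for every $J$. Since $B/C$ is commutative, we also have
\[
z_J(1-z_C)=\sup\{1-z_I:I\supseteq C,\ I+J=B\}.
\]
Together these give \eqref{regular}.

Conversely, assume \eqref{regular}. Let $\tau$ be an extreme tracial state and $P$ the kernel of its GNS representation. This is a factor representation, so $\tau(z_J)$ is $0$ if $J\subseteq P$ and is $1$ otherwise. If $J\not\subseteq P$, then \eqref{regular} provides $I\subseteq P$ with $I+J=B$. So $P$ is maximal. It belongs to $X(B)$, and hence $B/P\cong\C$. By the Krein--Milman theorem, all tracial states vanish on $C$, so $\zf=1-z_C$. Applying \eqref{regular} to $J\cap C$ now gives $w_J=z_Jz_C$ for every $J$. Thus $z_\infty=z_C$, and every state is maximally mixed by Corollary \ref{convex} (i).
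\end{proof}

\begin{theorem}\label{closed}
Let $A$ be a unital C*-algebra and let $L=\bigcap_{M\in X(A)}M$, with $L=A$ if $X(A)$ is empty. Then $S_\infty(A)$ is weak* closed if and only if $X(A)$ is closed in $\Prim(A)$ and $B=A/L$ satisfies \eqref{regular}.
\end{theorem}
\begin{proof}
By \cite[Proposition 3.15]{ART}, we may assume that $X(A)$ is closed. Then $X(B)=\Prim(B)$, so the pure states in $S(A)_L$ are tracial or of type (B). Also $S_{(B)}(A)\subseteq S(A)_L$. By \eqref{sandwich}, the weak* closure of $S_\infty(A)$ is therefore the compact set $\co(T(A)\cup S(A)_L)$. As $S_\infty(A)$ is convex, it is weak* closed if and only if it contains $S(A)_L$. A state of $A/L$ is maximally mixed if and only if it is maximally mixed as a state of $A$ (\cite[Theorem 3.6 (ii)]{ART}). So the theorem follows from Proposition \ref{allstates}.
\end{proof}

For small C*-algebras, \eqref{regular} is automatic in this situation. Martin's axiom $\mathrm{MA}(\kappa)$ states that in a partially ordered set with the countable chain condition, any $\kappa$ dense subsets are met by a single filter. The case $\kappa=\aleph_0$ is a theorem of ZFC, and $\mathrm{MA}(\aleph_1)$ is consistent relative to ZFC (see \cite{Kun}).

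\begin{theorem}\label{MA}
Let $A$ be a separable unital C*-algebra. Then $S_\infty(A)$ is weak* closed if and only if $X(A)$ is closed in $\Prim(A)$. In particular, if $X(A)=\Prim(A)$ then every state of $A$ is maximally mixed. The same conclusions hold if $A$ has a dense subset of cardinality $\kappa$ and $\mathrm{MA}(\kappa)$ holds.
\end{theorem}
\begin{proof}
The separable case is the case $\kappa=\aleph_0$. By Theorem \ref{closed} and Proposition \ref{allstates}, it suffices to prove \eqref{regular} for a quotient $B$ of $A$ all of whose primitive ideals are maximal. Suppose that it fails for $J$. Then $B$ has a state $\omega$ with $\omega(z_J)=1$ and $\omega(z_I)=1$ whenever $I+J=B$. Let $\cJ$ be given by Lemma \ref{family} for $B$. Let $m$ be a Radon probability measure on $S(B)$ with barycenter $\omega$ that is maximal in the Choquet order. By \eqref{barycenter}, the sets
\begin{equation}\label{conull1}
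\{\rho:\rho(z_J)=1\},\qquad\{\rho:\rho(z_I)=1\}\quad(I\in\cJ,\ I+J=B)
\end{equation}
have measure one. For self-adjoint $x\in B$, let $f_x(\rho)=\rho(x)^2$ and let $\hat f_x$ be its upper concave envelope. Since $m$ is maximal, Mokobodzki's criterion (\cite[Proposition I.4.5]{Alf}) shows that
\begin{equation}\label{conull2}
\{\rho:\hat f_x(\rho)=f_x(\rho)\}
\end{equation}
has measure one. Let $x$ run through a dense set of at most $\kappa$ self-adjoint elements. A state in all of the sets \eqref{conull2} is pure. Indeed, if $\rho=\frac12(\rho_1+\rho_2)$ and $\rho_1(x)\neq\rho_2(x)$, then $\hat f_x(\rho)\geq\frac12(f_x(\rho_1)+f_x(\rho_2))>f_x(\rho)$.

The sets \eqref{conull1} and \eqref{conull2} have a common point $\rho$. For $\kappa=\aleph_0$ this is clear. In general we use the standard argument. The compact sets of positive measure, ordered by inclusion, satisfy the countable chain condition. Those contained in a given Borel set of measure one form a dense subset. A filter provided by $\mathrm{MA}(\kappa)$ has non-empty intersection, by compactness.

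Let $P$ be the kernel of the GNS representation of the pure state $\rho$. It is a maximal ideal and does not contain $J$, so $P+J=B$. By Lemma \ref{family} (ii), $P$ contains some $I\in\cJ$ with $I+J=B$. Then $\rho(z_I)=0$, contrary to \eqref{conull1}.
\end{proof}

We finish with a nuclear C*-algebra whose primitive quotients are all isomorphic to $\cO_2$ or $\C$, but which has a state that is not maximally mixed. It is the unitization of a field of copies of $\cO_2$ over the Cantor set whose unit section is not continuous on any infinite closed set.

\begin{example}\label{counterexample}
Let $s_1,s_2$ be the generators of $\cO_2$. Define
\[
P_n=1-s_2^ns_2^{*n}\quad(n\geq0),\qquad V_n=P_{n-1}+s_2^{n-1}s_1s_2^{*(n-1)}\quad(n\geq1),\qquad V_\infty=1.
\]
For $1\leq n<\infty$, the element $V_n$ is an isometry with range projection $P_n\neq1$, and $V_n^*P_{n-1}=P_{n-1}$. The projections $P_n$ increase, so
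\begin{equation}\label{Vrelation}
V_n^*V_k=V_k\qquad(1\leq k<n\leq\infty).
\end{equation}
Let $\Omega=\{0,1\}^{\{1,2,\dots\}}$ and let $\lambda$ be the fair coin-tossing measure on $\Omega$. For $x,t\in\Omega$, let $n(x,t)$ be the first coordinate at which $x$ and $t$ differ, with $n(x,x)=\infty$. Define isometries $\xi_x\in\ell^\infty(\Omega,\cO_2)$ by $\xi_x(t)=V_{n(x,t)}$. If $x\neq y$ and $k=n(x,y)$, then \eqref{Vrelation} gives
\[
\xi_x(t)^*\xi_y(t)=\begin{cases}
1&\text{if }n(x,t)<k,\\
V_k^*&\text{if }n(x,t)=k,\\
V_k&\text{if }n(x,t)>k.
\end{cases}
\]
This depends only on the first $k$ coordinates of $t$. Hence $\xi_x^*\xi_y\in C(\Omega,\cO_2)$ for all $x,y$, and
\[
J=\overline{\operatorname{span}}\{\xi_xf\xi_y^*:x,y\in\Omega,\ f\in C(\Omega,\cO_2)\}
\]
is a C*-subalgebra of $\ell^\infty(\Omega,\cO_2)$.

We claim that each $b\in J$ takes the value $1$ at only finitely many points. Choose $b'=\sum_{i=1}^l\xi_{x_i}f_i\xi_{y_i}^*$ with $\|b-b'\|<1$. If $t\notin\{x_1,\dots,x_l\}$ and $n=\max_in(x_i,t)$, then $(1-P_n)b'(t)=0$. So $b'(t)$ is not invertible, and $b(t)\neq1$. This proves the claim. In particular $1\notin J$. We put
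\[
A=J+\C1 .
\]

Fix $o\in\Omega$ and let $p=\xi_o\xi_o^*$. The projection $p$ is full in $J$, because $\xi_xf\xi_y^*=(\xi_xf\xi_o^*)\,p\,(\xi_o\xi_y^*)$. Moreover, $a\mapsto\xi_o^*a\xi_o$ is an isomorphism from $pAp=pJp$ onto $C(\Omega,\cO_2)$. So $J$ and $A$ are nuclear, and $P\mapsto P\cap pJp$ identifies $\Prim(J)$ with $\Omega$. Since $\xi_t(t)=1$, the evaluation $\ev_t$ maps $J$ onto $\cO_2$. Its kernel is the primitive ideal of $J$ that corresponds to $t$. The primitive ideals of $A$ are therefore $J$ and the ideals $\ker(\ev_t|_A)$, with quotients $\C$ and $\cO_2$. Thus $X(A)=\Prim(A)$.

Choose a state $\rho$ of $\cO_2$ and define
\[
\omega(a)=\int_\Omega\rho\big(\xi_o(t)^*a(t)\xi_o(t)\big)\,d\lambda(t)\qquad(a\in A).
\]
Then $\omega(p)=1$, so $\omega(z_J)=1$. Let $I$ be an ideal with $I+J=A$, and choose $b\in J$ with $1-b\in I$. The ideal $pIp$ of $pAp$ corresponds to $C_0(\Omega\setminus F,\cO_2)$ for a closed set $F\subseteq\Omega$. If $t\in F$, then $\ev_t(I)$ is a proper ideal of $\cO_2$, and so is zero. Hence $b(t)=1$ on $F$, and $F$ is finite by the claim. It follows that $\omega(z_I)\geq\lambda(\Omega\setminus F)=1$.

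Thus $\omega(w_J)=0$ while $\omega(z_J)=1$, and so $z_\infty\omega=0$. Also, $\omega$ is not tracial, because $pAp$ is traceless. By Theorem \ref{main}, $\omega$ is not maximally mixed, although it is the barycenter of a continuous family of states of type (B). All pure states of $A$ are maximally mixed, so $S_\infty(A)$ is a proper weak* dense subset of $S(A)$. Questions 3.18 and 3.20 of \cite{ART} therefore have negative answers in general.
\end{example}

\begin{remark}
The C*-algebra of Example \ref{counterexample} has density $2^{\aleph_0}$: it is generated by that many elements, and the projections $\xi_x\xi_x^*$ are at mutual distance one. Under the continuum hypothesis it is a counterexample of density $\aleph_1$. Under $\mathrm{MA}(\aleph_1)$ there is no such counterexample, by Theorem \ref{MA}. So, provided ZFC is consistent, it does not decide Questions 3.18 and 3.20 of \cite{ART} for C*-algebras of density $\aleph_1$.
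\end{remark}

\end{document}
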